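\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[Weighted extension bounds along convex curves]{On weighted bounds for the extension operator of the circle along convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\En}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Rea}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

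\begin{document}

\begin{abstract}
The best constant in the weighted $L^{2}$-estimate of Bennett, Carbery, Soria and Vargas is determined, up to absolute factors, for every measure on the circle and every radius $R$. Orponen had done this for Ahlfors-David regular measures along a sequence of radii. The result extends to measures $\mu$ on arbitrary convex curves, and to $L^{q}(\mu)$ for all $0<q<\infty$. For such measures the Mizohata-Takeuchi inequality holds without loss. Stein's inequality fails, and on a circle of radius $R$ the exact order of the loss is $\log\log R$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma$ for arc length on the unit circle $S^{1}$, and let
\[ \widehat{g\,d\sigma}(x)=\int_{S^{1}}e^{-2\pi i x\cdot\xi}g(\xi)\,d\sigma(\xi),\qquad x\in\R^{2}, \]
be the Fourier extension of $g\in L^{2}(S^{1})$. Given a finite Borel measure $\mu$ on $S^{1}$ and $R\geq1$, how large is
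\[ \calE(\mu,R):=\sup_{\|g\|_{2}=1}R\int_{S^{1}}|\widehat{g\,d\sigma}(Rx)|^{2}\,d\mu(x)\,? \]
J. Bennett, A. Carbery, F. Soria and A. Vargas \cite{BCSV} proved that, for $R \geq 2$,
\begin{equation}\label{bcsv}
\calE(\mu,R)\lesssim M_{R}(\mu)\log R,\qquad M_{R}(\mu):=\sup_{R^{-1}\leq\alpha\leq R^{-2/3}}\frac{\mu(T(\alpha,\alpha^{2}R))}{\alpha},
\end{equation}
where $T(\alpha,\beta)$ runs over all $(\alpha\times\beta)$-rectangles. Here $A\lesssim B$ stands for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$; the constants are absolute unless something else is indicated. T. Orponen \cite{O} considered $s$-Ahlfors-David regular measures, for which $\mu(B(x,r))\sim r^{s}$ when $x\in\spt\mu$ and $0<r\leq1$. He found arbitrarily large radii $R$ at which $\calE(\mu,R)$ is comparable to $M_{R}(\mu)$ if $s\neq\frac12$, and to $M_{R}(\mu)\log R$ if $s=\frac12$.

The first result of this paper answers the question for all measures and all radii. Below, $|I|$ is the length of an arc $I$, and arcs of measure zero are left out of all quotients.

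\begin{thm}\label{circle}
For every finite Borel measure $\mu$ on $S^{1}$ and every $R\geq1$,
\[ \calE(\mu,R)\sim R^{1/2}\sup_{|I|\leq R^{-1/3}}\frac{1}{\mu(I)}\int_{I}\int_{I}\frac{d\mu(x)\,d\mu(y)}{(|x-y|+R^{-1})^{1/2}}. \]
\end{thm}

For comparison, $M_{R}(\mu)\sim R^{1/2}\sup\mu(I)|I|^{-1/2}$, the supremum being over arcs with $R^{-1}\leq|I|\leq R^{-1/3}$. If the measure looks alike at all points of its support, the theorem replaces this supremum over scales by a sum:

\begin{cor}\label{regular}
Suppose that $\mu(B(x,r))\sim h(r)$ for $x\in\spt\mu$ and $0<r\leq1$, where $h$ is any positive function. Then, with constants depending only on those in the hypothesis,
\[ \calE(\mu,R)\sim R^{1/2}\sum_{R^{-1}\leq2^{-j}\leq R^{-1/3}}2^{j/2}h(2^{-j}),\qquad R\geq8. \]
In particular, if $\mu$ is $s$-Ahlfors-David regular, then for \textbf{every} $R\geq8$,
\[ \calE(\mu,R)\sim\begin{cases}R^{1-s},& s<\frac12,\\ R^{1/2}\log R,& s=\frac12,\\ R^{(2-s)/3},& s>\frac12.\end{cases} \]
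\end{cor}

The arguments in \cite{BCSV} and \cite{O} use Fourier series and Bessel functions, so they need $\mu$ to live on a circle. It turns out that convexity is enough. To state this, it is convenient to absorb $R$ into the measure. Put $e(\xi)=(\cos\xi,\sin\xi)$ for $\xi\in\T=\R/2\pi\Z$, and
\[ Eg(x):=\int_{\T}e^{ix\cdot e(\xi)}g(\xi)\,d\xi,\qquad \|E\|_{q,\mu}:=\sup_{\|g\|_{2}=1}\|Eg\|_{L^{q}(\mu)}. \]
A \emph{convex curve} is a map $\gamma(t)=\gamma(0)+\int_{0}^{t}e(\theta(u))\,du$, $t\in[0,L)$, where $L<\infty$ and $\theta$ is non-decreasing and right-continuous, with total increase at most $2\pi$. Segments, polygons and curves with singular curvature are all allowed. A measure on $\gamma$ is a finite Borel measure on $[0,L)$, identified with its image in the plane, and an \emph{arc} is a subinterval of $[0,L)$. Call an arc $I$ \emph{flat}, if
\[ \sup_{I}\theta-\inf_{I}\theta\leq(1+|I|)^{-1/2}. \]
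Finally, define the energy $\En(\nu):=\iint(1+|t-u|)^{-1/2}\,d\nu(t)\,d\nu(u)$. Here is the main result.

\begin{thm}\label{main}
Let $\mu$ be a measure on a convex curve, and let $0<q<\infty$. Then
\[ \|E\|_{q,\mu}^{2}\sim_{q}\begin{cases}\sup_{I\text{ flat}}\ \mu(I)^{2/q}(1+|I|)^{-1/2},& q>2,\\[2pt] \sup_{I\text{ flat}}\ \En(\mu|_{I})/\mu(I),& q=2,\\[2pt] \|W_{\mu}\|_{L^{q/(2-q)}(\mu)},& q<2,\end{cases} \]
where $W_{\mu}$ is the dyadic potential in \eqref{defP}. The constants depend on $q$ alone.
\end{thm}

The estimate \eqref{bcsv} arose from two conjectures about general weights. Let $X\mu(\xi)$ be the supremum of $\mu(T)$ over the open strips $T$ of width one parallel to $e(\xi)$. The conjecture of Stein asks for
\begin{equation}\label{stein}
\int|Eg|^{2}\,d\mu\leq C\int_{\T}|g(\xi)|^{2}X\mu(\xi)\,d\xi,
\end{equation}
and that of Mizohata and Takeuchi asks for the same with $\sup X\mu$ in place of $X\mu$. H. Cairo \cite{C} disproved both; see also \cite{BKNO}. For general weights in a ball of radius $R$, the loss is now known to be at least a power of $R$ \cite{CFKOZZ}. On convex curves, the two conjectures have different answers.

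\begin{thm}\label{strips}
Let $\gamma$ be a convex curve, and let $\ell$ be the supremum of the lengths of its flat arcs.
\begin{itemize}
\item[(a)] Every measure $\mu$ on $\gamma$ satisfies $\|E\|_{2,\mu}^{2}\lesssim\sup X\mu$.
\item[(b)] The least $C$ such that \eqref{stein} holds for all $g$, and all measures $\mu$ on $\gamma$, is comparable to $\log\log(10+\ell)$.
\end{itemize}
\end{thm}

A circle of large radius $R$ has $\ell\sim R^{2/3}$, so the loss there is $\log\log R$. This does not conflict with the Stein-type inequalities of \cite{BCSV}, which involve additional Hardy-Littlewood maximal operators.

A few words on related work. Arc length on smooth curved curves is well understood, see \cite{BS} and \cite{BGT}. There are also sharp bounds for the \emph{class} of all measures obeying a growth condition, due to Wolff \cite{W}, with endpoint refinements by Zhao and Zhao \cite{ZZ} and eigenfunction versions in \cite{EP} and \cite{GMX}. These do not give the norm for an individual measure. The Mizohata-Takeuchi inequality is known without loss for radial weights (see \cite{BBC} and its references) and for indicators of planar semialgebraic sets of bounded complexity \cite{HWZ}. Theorem \ref{strips}(a) assumes neither symmetry nor bounded complexity.

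The proof of Theorem \ref{main} compares $|Eg|$ on the curve, pointwise and from both sides, with a positive dyadic model of the Riesz potential of order $1/4$ (Theorem \ref{model}). The three conditions in Theorem \ref{main} are then those familiar from trace inequalities for potentials, due to Adams \cite{A}, Kerman and Sawyer \cite{KS}, and Cascante, Ortega and Verbitsky \cite{COV}, respectively. The upper bound splits $g$ according to the angle with the tangent of the curve, which is the local counterpart of the decomposition in \cite{BCSV}. The main new step is a Bessel inequality for the resulting wave packets, with no logarithmic loss and uniform over convex curves (Proposition \ref{bessel}). For the lower bound, the test function is built from the measure, as in \cite{O}, but a positivity argument takes the place of the averaging over radii.

\section{A dyadic model}\label{sModel}

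Fix a convex curve $\gamma$, and a small absolute constant $0<c\leq1/100$, whose value is dictated by Lemma \ref{positive}. Fill the jumps in the graph of $\theta$ with vertical segments, and prolong the graph vertically upwards at $t=L$. Starting from $(t_{0},\theta_{0})=(0,\theta(0))$, choose successive points $(t_{k},\theta_{k})$ on this monotone path so that
\[ (\theta_{k}-\theta_{k-1})^{2}(1+t_{k}-t_{k-1})=c^{2}, \]
and stop when $t_{k}=L$. The choice is possible by continuity, and the process ends because $\theta_{k}-\theta_{k-1}\geq c(1+L)^{-1/2}$. Put
\[ S_{k}:=[t_{k-1},t_{k}),\qquad \tau_{k}:=[\theta_{k-1},\theta_{k}]. \]
Then $\theta(S_{k})\subset\tau_{k}$, so the $S_{k}$ and their subarcs are flat. The intervals $\tau_{k}$ have disjoint interiors, and their union has length at most $2\pi+c$.

\begin{lemma}\label{few}
A flat arc meets at most $2+1/c$ of the arcs $S_{k}$.
\end{lemma}

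\begin{proof}
Suppose that a flat arc $I$ meets $S_{k_{1}}$ and $S_{k_{2}}$. For $k_{1}<k<k_{2}$ one has $S_{k}\subset I$, so $|\tau_{k}|\geq c(1+|I|)^{-1/2}$. By flatness, these lengths add up to at most $(1+|I|)^{-1/2}$.
\end{proof}

From now on, empty arcs $S_{k}$ are ignored. Define integers $n_{k}\geq0$ by $4^{n_{k}}\leq1+|S_{k}|<4^{n_{k}+1}$. Then
\begin{equation}\label{angle}
|\tau_{k}|\sim2^{-n_{k}},\qquad\text{and}\qquad|\theta(t)-\theta_{k}|\leq c2^{-n_{k}}\quad\text{for }t\in S_{k}.
\end{equation}
For $0\leq j\leq n_{k}$, let $\calD_{k,j}$ be the partition of $S_{k}$ into $4^{n_{k}-j}$ half-open intervals of equal length. For $I\in\calD_{k,j}$, write
\[ w_{I}:=2^{j},\qquad\theta_{I}:=\theta_{k}. \]
Let $\calD_{k}=\bigcup_{j}\calD_{k,j}$ and $\calD=\bigcup_{k}\calD_{k}$, and let $\calD^{\circ}$ be $\calD$ with the top arcs $S_{k}$ removed. One has $|I|<4w_{I}^{2}$ for $I\in\calD$, and $|I|\sim w_{I}^{2}$ for $I\in\calD^{\circ}$. Distinct arcs with the same value of $w_{I}$ are disjoint. The model operator and the potential are
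\begin{equation}\label{defP}
Pa:=\sum_{I\in\calD}\frac{a_{I}}{w_{I}^{1/2}}\one_{I}\quad(a\in\ell^{2}(\calD)),\qquad W_{\mu}:=\sum_{I\in\calD}\frac{\mu(I)}{w_{I}}\one_{I}.
\end{equation}
Summing a geometric series gives $\sum_{I\ni t,u}w_{I}^{-1}\lesssim(1+|t-u|)^{-1/2}$. Hence every measure $\nu$ on $\gamma$ satisfies
\begin{equation}\label{dyadicEnergy}
\sum_{I\in\calD}\frac{\nu(I)^{2}}{w_{I}}\lesssim\En(\nu).
\end{equation}

\begin{thm}\label{model}
\textup{(i)} For every $g\in L^{2}(\T)$ there is a non-negative $a\in\ell^{2}(\calD)$ such that $\|a\|_{2}\lesssim\|g\|_{2}$ and $|Eg\circ\gamma|\leq Pa$ on $[0,L)$.

\textup{(ii)} For every $k$ and every non-negative $a\in\ell^{2}(\calD_{k})$ there is $g\in L^{2}(\T)$ such that $\|g\|_{2}\lesssim\|a\|_{2}$ and $|Eg\circ\gamma|\geq Pa$ on $S_{k}$.
\end{thm}

The two parts are proved in the next two sections.

\section{The upper bound}

Attach to each $I\in\calD$ the set of directions
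\[ \omega_{I}:=\begin{cases}\{\xi\in\T:1/(2w_{I})\leq|\sin(\xi-\theta_{I})|\leq2/w_{I}\},& I\in\calD^{\circ},\\ \{\xi\in\T:|\sin(\xi-\theta_{I})|\leq2/w_{I}\},& I\notin\calD^{\circ}.\end{cases} \]
Let $\Psi_{I}$ consist of the functions $\psi\in C^{2}(\T)$ supported in $\omega_{I}$ with $|\psi^{(l)}|\leq w_{I}^{l}$ for $l=0,1,2$, and set
\[ a_{I}(g):=w_{I}^{1/2}\sup\{|E(\psi g)(\gamma(t))|:\psi\in\Psi_{I},\ t\in I\}. \]

\begin{proposition}\label{bessel}
One has $\sum_{I\in\calD}a_{I}(g)^{2}\lesssim\|g\|_{2}^{2}$ for all $g\in L^{2}(\T)$.
\end{proposition}

To deduce Theorem \ref{model}(i), take a smooth $\chi$ with $\one_{[-1/2,1/2]}\leq\chi\leq\one_{[-1,1]}$. Put $\chi_{k,j}(\xi)=\chi(2^{j-1}\sin(\xi-\theta_{k}))$, so that $\chi_{k,0}\equiv1$, and
\begin{equation}\label{partition}
\psi_{k,j}:=\chi_{k,j}-\chi_{k,j+1}\quad(0\leq j<n_{k}),\qquad\psi_{k,n_{k}}:=\chi_{k,n_{k}}.
\end{equation}
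Then $\sum_{j}\psi_{k,j}\equiv1$, and $\psi_{k,j}\in C\Psi_{I}$ for $I\in\calD_{k,j}$, with $C$ absolute. Consequently $|Eg(\gamma(t))|\leq C\sum_{I\ni t}w_{I}^{-1/2}a_{I}(g)$, as required.

\begin{proof}[Proof of Proposition \ref{bessel}]
The top arcs need no oscillation. If $I=S_{k}$, then $\omega_{I}$ lies within $O(2^{-n_{k}})$ of $\{\theta_{k},\theta_{k}+\pi\}$. By \eqref{angle}, with $M$ the Hardy-Littlewood maximal operator,
\[ a_{I}(g)^{2}\leq2^{n_{k}}\Big(\int_{\omega_{I}}|g|\Big)^{2}\lesssim\int_{\tau_{k}}\big(Mg(\xi)+Mg(\xi+\pi)\big)^{2}\,d\xi. \]
The sum over $k$ is $\lesssim\|Mg\|_{2}^{2}\lesssim\|g\|_{2}^{2}$.

Next, divide $\calD^{\circ}$ into $O(1)$ families, in each of which the angles $\theta_{I}$ lie in an interval of length one. Let $\calP$ be one of them. Each $\psi\in\Psi_{I}$ is the sum of two members of $\Psi_{I}$, supported in $\omega_{I}^{\pm}:=\omega_{I}\cap\{\pm\sin(\xi-\theta_{I})>0\}$. The two signs are treated in the same way, so consider the plus sign. Choose arbitrary points $u_{I}\in I$ and functions $\psi_{I}\in\Psi_{I}$ supported in $\omega_{I}^{+}$, and let
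\[ \phi_{I}(\xi):=w_{I}^{1/2}\psi_{I}(\xi)e^{i\gamma(u_{I})\cdot e(\xi)}. \]
Since $w_{I}^{1/2}E(\psi_{I}g)(\gamma(u_{I}))=\int g\phi_{I}$, it suffices to show that the Gram matrix $(\langle\phi_{I},\phi_{J}\rangle)$ has norm $O(1)$ on $\ell^{2}(\calP)$.

Steps 1 and 2 below follow the usual pattern for disjoint tiles in time-frequency analysis, as in \cite{LT}. By themselves they would lose a logarithm. Step 3 removes it by a further use of convexity.

\medskip
\emph{Step 1: the inner products.} For $J\in\calP$, let $p_{J}$ be the measure on $[0,L)$ with density
\[ \rho_{J}(t):=|\theta(t)-\theta_{J}|+1/w_{J}. \]
Suppose that $I,J\in\calP$, $w_{I}\leq w_{J}$ and $\xi\in\omega_{I}^{+}\cap\omega_{J}^{+}$. The basic geometric fact is that
\begin{equation}\label{sine}
\sin(\xi-\theta(t))\sim\rho_{J}(t)\qquad\text{for $t$ in the convex hull of }I\cup J.
\end{equation}
Indeed, \eqref{angle} gives $\sin(\xi-\theta(t))\geq1/(4w_{J})$ on $I\cup J$. On the convex hull, $\theta$ is monotone and varies by less than $\pi$. So $\xi-\theta(t)$ stays in one positive arch of the sine, and the same lower bound holds there by concavity. As $|\theta(t)-\theta_{J}|\leq1+c$, one also has
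\[ |\theta(t)-\theta_{J}|\lesssim|\sin(\theta(t)-\theta_{J})|\leq\sin(\xi-\theta(t))+2/w_{J}. \]
Together with $\sin(\xi-\theta(t))\leq|\theta(t)-\theta_{J}|+2/w_{J}$, this proves \eqref{sine}. On $I$ itself $\sin(\xi-\theta(t))\sim1/w_{I}$, and therefore
\begin{equation}\label{density}
\rho_{J}\sim1/w_{I}\text{ on }I,\qquad p_{J}(I)\sim w_{I}.
\end{equation}

The phase in $\langle\phi_{I},\phi_{J}\rangle$ is $\Phi(\xi)=\int_{u_{J}}^{u_{I}}\cos(\xi-\theta(t))\,dt$. Write $d=p_{J}([u_{I},u_{J}])$, where the endpoints of an interval may come in either order. On $\omega_{I}^{+}\cap\omega_{J}^{+}$, a set of measure $\lesssim1/w_{J}$, one has
\[ |\Phi'''|=|\Phi'|\sim d,\qquad|\Phi''|\leq|u_{I}-u_{J}|\leq w_{J}d. \]
The trivial bound and two integrations by parts now give
\begin{equation}\label{gram}
|\langle\phi_{I},\phi_{J}\rangle|\lesssim(w_{I}/w_{J})^{1/2}(1+d/w_{J})^{-2}.
\end{equation}

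For $\lambda\in\{8,16,32,\ldots\}$, define
\begin{align*}
U_{\lambda}(J)&:=\{t\in[0,L):p_{J}([t,u_{J}])\leq\lambda w_{J}\},\\
\Omega_{\lambda}(J)&:=\{I\in\calP:w_{I}\leq w_{J},\ \omega_{I}^{+}\cap\omega_{J}^{+}\neq\emptyset,\ I\subset U_{\lambda}(J)\}.
\end{align*}
The set $U_{\lambda}(J)$ is an interval which contains $J$ and lies within $\lambda w_{J}^{2}$ of $u_{J}$. Let $A_{\lambda}$ be the matrix with entries $A_{\lambda}(J,I)=(w_{I}/w_{J})^{1/2}$ for $I\in\Omega_{\lambda}(J)$, and zero otherwise. In the situation of \eqref{gram}, it follows from \eqref{density} that $I\in\Omega_{\lambda}(J)$ for some $\lambda\sim1+d/w_{J}$. So the Gram matrix is dominated entrywise by a constant times $\sum_{\lambda}\lambda^{-2}(A_{\lambda}+A_{\lambda}^{T})$, and it is enough to prove
\begin{equation}\label{goal}
\|A_{\lambda}\|\lesssim\lambda^{5/4}.
\end{equation}
Fix $\lambda$, and drop it from the subscripts.

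\medskip
\emph{Step 2: comparable scales.} By \eqref{density}, a point $t$ belongs to $O(1)$ arcs $I\in\Omega(J)$, because $\rho_{J}(t)$ determines $w_{I}$ up to a constant factor. Hence
\begin{equation}\label{packing}
\sum_{I\in\Omega(J)}w_{I}\lesssim p_{J}(U(J))\leq2\lambda w_{J}.
\end{equation}
Also, the arcs $J\in\calP$ with $w_{J}=w$ are disjoint and have length $\sim w^{2}$. So, if $V$ is a point or an interval of length at most $2\lambda w^{2}$, then
\begin{equation}\label{counting}
\#\{J\in\calP:w_{J}=w,\ \overline{U(J)}\cap V\neq\emptyset\}\lesssim\lambda.
\end{equation}
Let $\Omega'(J)$ consist of those $I\in\Omega(J)$ which contain a point $t$ with $|\theta(t)-\theta_{J}|\geq3/w_{J}$. Split $A=A'+A''$, where $A'$ retains the entries with $I\in\Omega'(J)$. By \eqref{density}, the non-zero entries of $A''$ have $w_{I}\sim w_{J}$. Its row sums are $O(\lambda)$ by \eqref{packing}, and its column sums are $O(\lambda)$ by \eqref{counting}. Thus $\|A''\|\lesssim\lambda$.

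\medskip
\emph{Step 3: separated scales.} Let $B=A'(A')^{T}$. By \eqref{packing},
\begin{equation}\label{entries}
B(J,H)=\frac{1}{(w_{J}w_{H})^{1/2}}\sum_{I\in\Omega'(J)\cap\Omega'(H)}w_{I}\lesssim\lambda\min\Big\{\frac{w_{J}}{w_{H}},\frac{w_{H}}{w_{J}}\Big\}^{1/2}.
\end{equation}
Fix $H$, and let $N(w)$ be the number of $J$ with $w_{J}=w$ and $B(J,H)\neq0$. For such $J$, the interval $U(J)$ meets $U(H)$. So $N(w)\lesssim\lambda$ for $w\geq w_{H}$, by \eqref{counting}. The key estimate is
\begin{equation}\label{key}
N(w)\lesssim\lambda^{3/2}(w_{H}/w)^{1/2},\qquad w<w_{H}.
\end{equation}

If $U(J)\not\subset U(H)$, then $\overline{U(J)}$ contains an endpoint of $U(H)$, and \eqref{counting} shows that there are $O(\lambda)$ such $J$. Sort the remaining arcs $J$ into classes according to the integer $l$ with $l\leq w(\theta_{J}-\theta_{H})<l+1$. Since $\theta$ is monotone,
\[ Z_{l}:=\{t:l-1\leq w(\theta(t)-\theta_{H})\leq l+2\} \]
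is an interval. An arc $J$ in class $l$ lies in $Z_{l}$, by \eqref{angle}. But $U(J)\not\subset Z_{l}$, because $\Omega'(J)\neq\emptyset$ and $|\theta-\theta_{J}|\leq2/w$ on $Z_{l}$. Hence $\overline{U(J)}$ contains an endpoint of $Z_{l}$, and each class has $O(\lambda)$ members by \eqref{counting}.

On the other hand, an arc $J$ in class $l$ has $p_{H}(J)\gtrsim w(|l|-2)_{+}$. The arcs are disjoint subsets of $U(H)$, and $p_{H}(U(H))\leq2\lambda w_{H}$. So the sum of $(|l|-2)_{+}$ over the non-empty classes is $\lesssim\lambda w_{H}/w$, and there are only $O((\lambda w_{H}/w)^{1/2})$ non-empty classes. This proves \eqref{key}.

Summing over dyadic $w$, one obtains from \eqref{entries} that
\[ \sum_{J}B(J,H)w_{J}^{1/4}\lesssim\lambda^{5/2}\sum_{w<w_{H}}w^{1/4}+\lambda^{2}w_{H}^{1/2}\sum_{w\geq w_{H}}w^{-1/4}\lesssim\lambda^{5/2}w_{H}^{1/4}. \]
The matrix $B$ is symmetric, so Schur's test gives $\|A'\|^{2}=\|B\|\lesssim\lambda^{5/2}$. This establishes \eqref{goal}, and the proposition.
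\end{proof}

\section{The lower bound}

Write $v_{t}(\xi):=e^{-i(\gamma(t)\cdot e(\xi)-t)}$, so that $\langle g,v_{t}\rangle=e^{-it}Eg(\gamma(t))$. The next lemma says that there is little cancellation among the functions $v_{t}$, $t\in S_{k}$.

\begin{lemma}\label{positive}
If $c$ is small enough, then every measure $\nu$ carried by a single arc $S_{k}$ satisfies
\[ \Big\|\int v_{t}\,d\nu(t)\Big\|_{2}^{2}\gtrsim\En(\nu). \]
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $c$. After a rotation, $\theta_{k}=0$. Let $\eta(\xi)=\cos(\xi/2)\cos^{3}\xi$ for $|\xi|\leq\pi/2$, and $\eta=0$ elsewhere on $\T$. Then $\eta\in C^{2}(\T)$ and $0\leq\eta\leq1$, so the left hand side is at least $\iint\Rea K\,d\nu\,d\nu$, where
\[ K(t,u):=e^{-i(t-u)}\int_{\T}\eta(\xi)e^{i(\gamma(t)-\gamma(u))\cdot e(\xi)}\,d\xi=\overline{K(u,t)}. \]
It suffices to show that $\Rea K(t,u)\gtrsim(1+t-u)^{-1/2}$ for $t\geq u$ in $S_{k}$.

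Write $\gamma(t)-\gamma(u)=re(\beta)$ with $r\geq0$ and $|\beta|\leq c$. Since $r\geq\int_{u}^{t}\cos\theta$, one has $0\leq t-u-r\leq|S_{k}||\tau_{k}|^{2}\leq c^{2}$. Now
\[ K(t,u)=e^{-i(t-u-r)}\int_{\T}\eta(\xi+\beta)e^{-ir(1-\cos\xi)}\,d\xi. \]
Van der Corput's lemma gives $|\int_{\T}f(\xi)e^{ir\cos\xi}\,d\xi|\lesssim\|f\|_{C^{1}}(1+r)^{-1/2}$. Applying this to $\eta$ and to $\eta(\cdot+\beta)-\eta$, one finds that
\begin{equation}\label{kernel}
\Rea K(t,u)=\int_{\T}\eta(\xi)\cos(r(1-\cos\xi))\,d\xi+O\big(c(1+r)^{-1/2}\big).
\end{equation}
Let $\varphi(y)=y^{-1/2}(1-y)^{3}$. The substitution $y=1-\cos\xi$ and two integrations by parts turn the main term into
\[ \sqrt2\int_{0}^{1}\varphi(y)\cos(ry)\,dy=\sqrt2\int_{0}^{1}\varphi''(y)\frac{1-\cos(ry)}{r^{2}}\,dy, \]
where the fraction means $y^{2}/2$ if $r=0$. Because $\varphi''(y)\geq\frac34y^{-5/2}(1-y)^{3}$, the last integral is
\[ \gtrsim\int_{0}^{1/(2+r)}y^{-1/2}\,dy\sim(1+r)^{-1/2}. \]
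For small $c$, this dominates the error in \eqref{kernel}. As $r\leq t-u$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}(ii)]
Assume that $a\neq0$. For every measure $\nu$ on $S_{k}$, Cauchy-Schwarz, \eqref{dyadicEnergy} and Lemma \ref{positive} give
\[ \int Pa\,d\nu\leq\|a\|_{2}\Big(\sum_{I}\frac{\nu(I)^{2}}{w_{I}}\Big)^{1/2}\leq C\|a\|_{2}\Big\|\int v_{t}\,d\nu(t)\Big\|_{2}. \]
Let $\mathcal{K}\subset L^{2}(\T)$ be the closed convex hull of the functions $v_{t}/Pa(t)$, where $Pa(t)>0$. The inequality above, for finitely supported $\nu$, shows that all elements of $\mathcal{K}$ have norm at least $1/(C\|a\|_{2})$. The element $v\in\mathcal{K}$ of least norm satisfies $\Rea\langle v,v'\rangle\geq\|v\|_{2}^{2}$ for all $v'\in\mathcal{K}$. Hence $g=v/\|v\|_{2}^{2}$ has $\|g\|_{2}\leq C\|a\|_{2}$, and $|Eg(\gamma(t))|\geq\Rea\langle g,v_{t}\rangle\geq Pa(t)$ whenever $Pa(t)>0$.
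\end{proof}

\section{Computing the norms}

This section proves Theorem \ref{main} and then specialises it to the circle. The estimates for $P$ are standard in dyadic potential theory, and the short proofs are included for completeness. Arcs with $\mu(I)=0$ are omitted from the sums.

\subsection{The case $q\geq2$}
Let $p=q/(q-1)\in(1,2]$, and let $\Lambda$ be the supremum appearing in Theorem \ref{main}.

For the upper bound, the first step is to check that
\begin{equation}\label{carleson}
\sum_{J\in\calD,\,J\subset I}\frac{\mu(J)^{2}}{w_{J}}\lesssim_{q}\Lambda\mu(I)^{2/p},\qquad I\in\calD.
\end{equation}
For $q=2$, this is \eqref{dyadicEnergy} with $\nu=\mu|_{I}$. For $q>2$, flatness of $J$ gives $\mu(J)^{2/q}\lesssim\Lambda w_{J}$. So the terms with $w_{J}=w$ contribute $\lesssim_{q}\mu(I)\min\{\Lambda^{q/2}w^{q/2-1},\mu(I)/w\}$, and summing over dyadic $w$ yields \eqref{carleson}.

Let $f\geq0$, let $f_{I}$ be the $\mu$-average of $f$ over $I$, and let $f^{*}=\sup_{I\in\calD}f_{I}\one_{I}$. Apply \eqref{carleson} to the maximal arcs with $f_{I}>2^{l}$. Since $2/p\geq1$, this gives
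\begin{align*}
\sum_{I\in\calD}\frac{\mu(I)^{2}}{w_{I}}f_{I}^{2}&\lesssim_{q}\Lambda\sum_{l\in\Z}4^{l}\mu\{f^{*}>2^{l}\}^{2/p}\\
&\leq\Lambda\Big(\sum_{l\in\Z}2^{lp}\mu\{f^{*}>2^{l}\}\Big)^{2/p}\lesssim_{q}\Lambda\|f\|_{L^{p}(\mu)}^{2},
\end{align*}
by the martingale maximal theorem. This is the dual form of $\|Pa\|_{L^{q}(\mu)}^{2}\lesssim_{q}\Lambda\|a\|_{2}^{2}$, so Theorem \ref{model}(i) gives $\|E\|_{q,\mu}^{2}\lesssim_{q}\Lambda$.

For the lower bound, let $I$ be flat, and put $\nu_{k}=\mu|_{I\cap S_{k}}$. By Lemma \ref{positive} and H\"older's inequality,
\[ \En(\nu_{k})\lesssim\sup_{\|g\|_{2}=1}\Big|\int e^{-it}Eg(\gamma(t))\,d\nu_{k}(t)\Big|^{2}\leq\|E\|_{q,\mu}^{2}\,\mu(I)^{2/p}. \]
The kernel $(1+|t|)^{-1/2}$ is positive definite by P\'olya's criterion, so $\En^{1/2}$ is subadditive. By Lemma \ref{few}, only $O(1)$ of the $\nu_{k}$ are non-zero. Therefore
\[ \mu(I)^{2}(1+|I|)^{-1/2}\leq\En(\mu|_{I})\lesssim\|E\|_{q,\mu}^{2}\,\mu(I)^{2/p}, \]
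which shows that $\Lambda\lesssim\|E\|_{q,\mu}^{2}$, both for $q=2$ and for $q>2$.

\subsection{The case $q<2$}
Write $W=W_{\mu}$ and $r=q/(2-q)$. By Cauchy-Schwarz, $(Pa)^{2}\leq W\sum_{I}a_{I}^{2}\one_{I}/\mu(I)$ holds $\mu$-almost everywhere for $a\geq0$. Thus
\begin{equation}\label{schur}
\int(Pa)^{2}\,\frac{d\mu}{W}\leq\|a\|_{2}^{2}.
\end{equation}
H\"older's inequality gives $\|Pa\|_{L^{q}(\mu)}^{2}\leq\|W\|_{L^{r}(\mu)}\|a\|_{2}^{2}$, and the upper bound follows from Theorem \ref{model}(i).

For the lower bound, put
\[ W_{I}:=\sum_{J\in\calD,\,J\supset I}\frac{\mu(J)}{w_{J}},\qquad a_{I}:=\frac{\mu(I)}{w_{I}^{1/2}}W_{I}^{(r-1)/2}. \]
If $B_{i}$ are the partial sums of finitely many positive numbers $b_{i}$, and $\alpha>0$, then $b_{i}B_{i}^{\alpha-1}\sim_{\alpha}B_{i}^{\alpha}-B_{i-1}^{\alpha}$, so $\sum b_{i}B_{i}^{\alpha-1}\sim_{\alpha}(\sum b_{i})^{\alpha}$. Use this along the arcs containing a given point, with $\alpha=(r+1)/2=r/q$ and with $\alpha=r$. The result is
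\[ \int(Pa)^{q}\,d\mu\sim_{q}\int W^{r}\,d\mu\sim_{q}\|a\|_{2}^{2}. \]
Let $g_{k}$ be the function supplied by Theorem \ref{model}(ii) for $a|_{\calD_{k}}$, and let $g=\sum_{k}\pm g_{k}$ with independent random signs. For any complex $z,z'$, one of $|z'\pm z|$ is at least $|z|$. So $|Eg(\gamma(t))|\geq Pa(t)$ with probability at least $1/2$, for each $t$. Also $\mathbb{E}\|g\|_{2}^{2}\lesssim\|a\|_{2}^{2}$. Hence
\[ \int W^{r}\,d\mu\lesssim_{q}\mathbb{E}\int|Eg|^{q}\,d\mu\lesssim_{q}\|E\|_{q,\mu}^{q}\Big(\int W^{r}\,d\mu\Big)^{q/2}. \]
The integrals are finite, so $\|W\|_{L^{r}(\mu)}\lesssim_{q}\|E\|_{q,\mu}^{2}$. Theorem \ref{main} is proved.

\subsection{The circle}

\begin{proof}[Proof of Theorem \ref{circle}]
One has $\calE(\mu,R)=R\|E\|_{2,\mu_{R}}^{2}$, where $\mu_{R}$ is the image of $\mu$ under $x\mapsto-2\pi Rx$. An arc of $S^{1}$ of length $\alpha$ is mapped to a flat arc exactly when $\alpha^{2}(1+2\pi R\alpha)\leq1$. This forces $\alpha\leq R^{-1/3}$, so Theorem \ref{main} gives the upper bound. Conversely, given an arc of length at most $R^{-1/3}$, start the parametrisation outside it. Its image is then a disjoint union of three flat arcs, and the lower bound follows from Theorem \ref{main} and the subadditivity of $\En^{1/2}$.
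\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
Let $\Sigma$ be the sum in the statement. The set $B(x,r)\cap\spt\mu$ can be covered by $O(1)$ balls of radius $r/10$ centred on $\spt\mu$, so $h(r/10)\sim h(r)$. For $|I|\leq R^{-1/3}$ and $x\in I\cap\spt\mu$, a dyadic decomposition in $|x-y|$ then gives
\[ \int_{I}(|x-y|+R^{-1})^{-1/2}\,d\mu(y)\lesssim\Sigma. \]
If $I$ has length $R^{-1/3}$ and is centred on $\spt\mu$, the reverse inequality holds for those $x\in\spt\mu$ which lie in the middle half of $I$. The middle half has measure $\sim\mu(I)$, so Theorem \ref{circle} finishes the proof.
\end{proof}

\section{Bounds in terms of strips}

It remains to prove Theorem \ref{strips}. For part (a), let $I\in\calD_{k,j}$. By \eqref{angle}, the set $\gamma(I)$ lies in a strip of width $O(4^{j}2^{-n_{k}})$, so
\[ \mu(I)/w_{I}\lesssim(2^{-j}+2^{j-n_{k}})\sup X\mu. \]
Summing over $0\leq j\leq n_{k}$ gives $W_{\mu}\lesssim\sup X\mu$. Now (a) follows from \eqref{schur} and Theorem \ref{model}(i).

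For part (b), let $n=\max_{k}n_{k}$. Lemma \ref{few} shows that $4^{n}\sim1+\ell$, so the claim is that the best constant in \eqref{stein} is comparable to $\log(2+n)$.

\subsection{The upper bound in (b)}
Write $a_{I}=a_{I}(g)$ and $x_{I}:=\inf_{\omega_{I}}X\mu$. If $x_{I}>y$, then $a_{I}(g)=a_{I}(g\one_{\{X\mu>y\}})$. Applying Proposition \ref{bessel} to $g\one_{\{X\mu>y\}}$ and integrating over $y>0$, one gets
\begin{equation}\label{weightedBessel}
\sum_{I\in\calD}x_{I}a_{I}^{2}\lesssim\int_{\T}|g|^{2}X\mu.
\end{equation}
If $I\in\calD_{k,j}$ and $\xi\in\omega_{I}$, then $|\sin(\xi-\theta)|\leq3\cdot2^{-j}$ on $S_{k}$. So, for $Q\in\calD_{k,m}$ with $j\leq2m$, the set $\gamma(Q)$ is covered by $O(4^{m}2^{-j})$ unit strips parallel to $e(\xi)$. This shows that
\begin{equation}\label{xlower}
x_{I}\gtrsim2^{j}4^{-m}\mu(Q),\qquad I\in\calD_{k,j},\ Q\in\calD_{k,m},\ j\leq2m.
\end{equation}

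Fix $k$, and rotate so that $\theta_{k}=0$. Divide the indices $0\leq j\leq n_{k}$ into $O(\log(2+n))$ groups: each of $0$, $1$ and $n_{k}$ stands alone, and the other groups are $\{j:m\leq j<\min(2m,n_{k})\}$ for $m=2,4,8,\ldots$. By Cauchy-Schwarz and \eqref{weightedBessel}, it suffices to show for each group $\mathcal{J}$ that
\begin{equation}\label{group}
\int_{S_{k}}\Big|\sum_{j\in\mathcal{J}}E(\psi_{k,j}g)\circ\gamma\Big|^{2}\,d\mu\lesssim\sum_{j\in\mathcal{J}}\sum_{I\in\calD_{k,j}}x_{I}a_{I}^{2},
\end{equation}
with $\psi_{k,j}$ as in \eqref{partition}. For a single index, this follows from \eqref{xlower} with $Q=I$.

Consider the group starting at $m\geq2$. Each $\psi_{k,j}$ is the sum of two pieces in $C\Psi_{I}$, one near $\xi=0$ and one near $\xi=\pi$. Let $\psi_{j}$ be the first piece. (For the second, replace $e^{-it}$ by $e^{it}$ and $\cos(\cdot)-1$ by $\cos(\cdot)+1$ below.) Define Lipschitz functions on $S_{k}$ by
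\[ F_{j}(t):=e^{-it}E(\psi_{j}g)(\gamma(t)),\qquad G_{j}(t):=e^{-it}E\Big(\frac{\psi_{j}g}{i(\cos\xi-1)}\Big)(\gamma(t)). \]
For almost every $t$, the numbers $F_{j}'(t)$, $G_{j}(t)$ and $F_{j}(t)-G_{j}'(t)$ have the same form as $F_{j}(t)$, with $\psi_{j}$ multiplied by
\[ i(\cos(\xi-\theta(t))-1),\qquad\frac{1}{i(\cos\xi-1)},\qquad\frac{\cos\xi-\cos(\xi-\theta(t))}{\cos\xi-1}, \]
respectively. Since $|\xi|\sim2^{-j}$ on $\spt\psi_{j}$ and $|\theta(t)|\leq c2^{-n_{k}}$, the three products belong to $C4^{-j}\Psi_{I}$, $C4^{j}\Psi_{I}$ and $C2^{j-n_{k}}\Psi_{I}$, for $I\in\calD_{k,j}$. Put $b_{j}^{2}:=2^{j}\sum_{I\in\calD_{k,j}}a_{I}^{2}$. With norms taken with respect to Lebesgue measure on $S_{k}$, it follows that
\begin{gather*}
\|F_{j}\|_{2}+4^{j}\|F_{j}'\|_{2}+2^{j}\|F_{j}\|_{\infty}\lesssim b_{j},\\
4^{-j}\|G_{j}\|_{2}+2^{-j}\|G_{j}\|_{\infty}+2^{n_{k}-j}\|F_{j}-G_{j}'\|_{2}\lesssim b_{j}.
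\end{gather*}
For $j<l$ in $\mathcal{J}$, an integration by parts gives
\begin{align*}
|\langle F_{j},F_{l}\rangle|&\leq\|F_{j}-G_{j}'\|_{2}\|F_{l}\|_{2}+\|G_{j}\|_{2}\|F_{l}'\|_{2}+2\|G_{j}\|_{\infty}\|F_{l}\|_{\infty}\\
&\lesssim2^{j-l}b_{j}b_{l}.
\end{align*}
So $F=\sum_{j\in\mathcal{J}}F_{j}$ satisfies $\|F\|_{2}^{2}\lesssim\sum b_{j}^{2}$. By the triangle inequality, also $16^{m}\|F'\|_{2}^{2}\lesssim\sum b_{j}^{2}$. On each $Q\in\calD_{k,m}$,
\[ \sup_{Q}|F|^{2}\lesssim4^{-m}\int_{Q}\big(|F|^{2}+16^{m}|F'|^{2}\big)\,dt. \]
Therefore
\[ \int_{S_{k}}|F|^{2}\,d\mu\lesssim4^{-m}\max_{Q\in\calD_{k,m}}\mu(Q)\sum_{j\in\mathcal{J}}2^{j}\sum_{I\in\calD_{k,j}}a_{I}^{2}, \]
and \eqref{xlower} gives \eqref{group}.

\subsection{Sharpness of the bound in (b)}
A point mass shows that the best constant is $\gtrsim1$, so one may assume that $n$ is large. Fix $k$ with $n_{k}=n$, and rotate so that $\theta_{k}=0$. The example is a Cantor-type measure with very sparse generations.

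Take a smooth $\psi\geq0$, supported in $[0.55,0.6]$, with integral one. For $I\in\calD_{k,j}$, $j<n$, with midpoint $u_{I}$, let $g_{I}(\xi):=2^{j}\psi(2^{j}\xi)v_{u_{I}}(\xi)$. Then
\[ h_{I}(t):=e^{-it}Eg_{I}(\gamma(t))=\int2^{j}\psi(2^{j}\xi)\exp\Big(i\int_{u_{I}}^{t}[\cos(\xi-\theta(u))-1]\,du\Big)\,d\xi. \]
For $t\in I$, the phase is at most $2\cdot4^{j}\cdot\frac12(0.61\cdot2^{-j})^{2}<0.4$ in absolute value. For all $t\in S_{k}$, its $\xi$-derivative has size $\sim2^{-j}|t-u_{I}|$, and one can integrate by parts twice, as for \eqref{gram}. Thus
\begin{equation}\label{packet}
\Rea h_{I}\geq0.9\text{ on }I,\qquad|h_{I}(t)|\lesssim(4^{-j}|t-u_{I}|)^{-2}\text{ on }S_{k}.
\end{equation}

Let $b$ be a large absolute integer. Let $N$ be the largest integer with $2b\cdot3^{N}\leq n$, so that $N\sim\log n$, and put
\[ j_{m}:=2b\cdot3^{N-m},\qquad1\leq m\leq N. \]
Start with $\calC_{0}=\{S_{k}\}$. Number the arcs of $\calD_{k,j_{m}}$ from left to right, and let $\calC_{m}$ consist of those whose number is divisible by $4^{b}$ and which lie in an arc of $\calC_{m-1}$. Let $\mu$ be normalised arc length on the union of $\calC_{N}$, and
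\[ g:=\sum_{m=1}^{N}g_{m},\qquad g_{m}:=\sum_{I\in\calC_{m}}g_{I}. \]
By \eqref{packet}, on the union of $\calC_{m}$ one has $\Rea\sum_{I\in\calC_{m}}h_{I}\geq0.9-O(16^{-b})\geq1/2$, if $b$ is large enough. Hence
\begin{equation}\label{big}
\int|Eg|^{2}\,d\mu\geq N^{2}/4.
\end{equation}

Next, $\psi(2^{j}\cdot)\in C\Psi_{I}$ for $I\in\calD_{k,j}$, so $|\langle f,g_{I}\rangle|\lesssim2^{j/2}a_{I}(f)$ for every $f\in L^{2}(\T)$. Proposition \ref{bessel} and duality give
\[ \|g_{m}\|_{2}^{2}\lesssim2^{j_{m}}\,\#\calC_{m}. \]
Each arc of $\calC_{m}$ has mass $1/\#\calC_{m}$, and this mass is shared equally by its $2^{j_{m}}$ subarcs in $\calD_{k,j_{m}/2}$. This is clear for $m=N$. For $m<N$ it holds because $j_{m}/2\geq j_{m+1}+b$, so that all these subarcs contain the same number of arcs of $\calC_{m+1}$.

If $\xi\in\spt g_{m}$, then $\sin(\xi-\theta)\geq2^{-j_{m}-2}$ on $S_{k}$. A unit strip parallel to $e(\xi)$ therefore meets $S_{k}$ in an arc of length $\lesssim2^{j_{m}}$, which is covered by $O(1)$ arcs of $\calD_{k,j_{m}/2}$. It follows that
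\[ X\mu(\xi)\lesssim\frac{1}{2^{j_{m}}\,\#\calC_{m}},\qquad\xi\in\spt g_{m}. \]
The functions $g_{m}$ have disjoint supports, so $\int|g|^{2}X\mu\lesssim N$. In view of \eqref{big}, the constant in \eqref{stein} is $\gtrsim N\sim\log n$. This completes the proof of Theorem \ref{strips}.

\begin{thebibliography}{99}

\bibitem{A} D. R. Adams, \emph{A trace inequality for generalized potentials}, Studia Math. \textbf{48} (1973), 99--105.

\bibitem{BBC} J. A. Barcel\'o, J. Bennett and A. Carbery, \emph{A note on localised weighted inequalities for the extension operator}, J. Aust. Math. Soc. \textbf{84} (2008), 289--299.

\bibitem{BCSV} J. Bennett, A. Carbery, F. Soria and A. Vargas, \emph{A Stein conjecture for the circle}, Math. Ann. \textbf{336} (2006), 671--695.

\bibitem{BKNO} J. Bennett, V. Kova\v{c}, S. Nakamura and I. Oliveira, \emph{Rectangles, triangles and Schr\"odinger waves}, arXiv:2606.30178.

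\bibitem{BS} J. Bennett and A. Seeger, \emph{The Fourier extension operator on large spheres and related oscillatory integrals}, arXiv:math/0608129.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace-Beltrami eigenfunctions to submanifolds}, arXiv:math/0506394.

\bibitem{C} H. Cairo, \emph{A counterexample to the Mizohata-Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{CFKOZZ} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata-Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \emph{Trace inequalities of Sobolev type in the upper triangle case}, Proc. London Math. Soc. \textbf{80} (2000), 391--414.

\bibitem{EP} S. Eswarathasan and M. Pramanik, \emph{Restriction of Laplace-Beltrami eigenfunctions to arbitrary sets on manifolds}, Int. Math. Res. Not. (2022), 1538--1600.

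\bibitem{GMX} C. Gao, C. Miao and Y. Xi, \emph{Refined $L^{p}$ restriction estimates for eigenfunctions on Riemannian surfaces}, arXiv:2411.01577.

\bibitem{HWZ} J. Hao, R. Wang and R. Zhang, \emph{Global Mizohata-Takeuchi for indicator weights of bounded complexity in $\R^{2}$}, arXiv:2610.27659.

\bibitem{KS} R. Kerman and E. Sawyer, \emph{The trace inequality and eigenvalue estimates for Schr\"odinger operators}, Ann. Inst. Fourier \textbf{36} (1986), 207--228.

\bibitem{LT} M. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem{O} T. Orponen, \emph{On Ahlfors-David regular weighted bounds for the extension operator associated to the circle}, arXiv:1402.4960.

\bibitem{W} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Int. Math. Res. Not. (1999), 547--567.

\bibitem{ZZ} Y. Zhao and Y. Zhao, \emph{Sharp Fourier decay of fractal measures on space curves in $\R^{d}$}, arXiv:2612.46961.

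\end{thebibliography}

\end{document}
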